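\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\RL}{{\mathbb R}}
\newcommand{\IN}{{\mathbb Z}}
\newcommand{\ID}{{\rm ID}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[2]{\medskip\noindent{\bf #1.} [{\sc #2}]\ }
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof of #1.}\ }
\newcommand{\rems}{\medskip\noindent{\bf Remarks.}\par}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\title{MEASURE CONCENTRATION\\ FOR INFINITELY DIVISIBLE RANDOM VECTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract: }
We show that the concentration of all Lipschitz functions of an
infinitely divisible random vector is controlled by two
one-dimensional quantities: the tails of its linear marginals, and
the {\em fluctuations} of the sum of the squared lengths of its jumps.
No moments, convexity or independence of coordinates are assumed, and
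the constants do not depend on the dimension. The bound is two-sided
for every multivariate Poisson law, and it has a counterpart for
arbitrary sums of independent vectors. It implies that the Fuk--Nagaev
inequality of order $q\geq2$ holds for all Lipschitz functions, with the
operator norm of the covariance in place of its trace, if and only if
$q\leq4$. In a general Banach space, an improvement of this kind is
possible exactly when the space has nontrivial type.

\section{Introduction}

A standard Gaussian vector in $\RL^d$ lies at distance about $\sqrt d$
from its mean, yet each of its 1-Lipschitz functions has variance at
most one. This gap between the size of a random vector and the
fluctuations of its Lipschitz functions is the concentration
phenomenon \cite{ledoux}\cite{tal95}. We ask how much of it survives
when the Gaussian is replaced by an arbitrary infinitely divisible law.

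We write $X\sim\ID(A,\nu)$ if $X$ is the value at time 1 of a L\'evy
process in $\RL^d$ with Gaussian covariance $A$ and L\'evy measure
$\nu$ \cite{sato}; the drift plays no role. The compound Poisson law
${\rm CP}(\lambda,Q)$ is the case $A=0$, $\nu=\lambda Q$. With
$|\cdot|$ the Euclidean norm, let
$$\sigma^2=\sup_{|\theta|\leq1}\Var\ip{\theta}{X},\qquad
M_q=\int|u|^q\,d\nu(u).$$
If $A=0$ and the jumps have length at most $R$, Houdr\'e's inequality
\cite{houdre} gives, for every 1-Lipschitz $f$ and every $p>0$,
\begin{equation}
\Pr\big\{f(X)-Ef(X)>\sqrt{2pM_2}+Rp/3\big\}\leq e^{-p}.
\label{eq:houdre}
\end{equation}
This also follows from the modified log-Sobolev inequalities of
\cite{BL}\cite{wu} by the Herbst argument. Kontoyiannis and Madiman
\cite{KM} modified that argument to obtain power-law bounds for
compound Poisson laws on the integers. They pointed to two further
goals: dimension-free inequalities for compound Poisson vectors, and
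power-law bounds for general infinitely divisible laws.

The difficulty in high dimension is that $M_2=E|X-EX|^2$ is the
{\em trace} of the covariance. In the bulk of the distribution,
(\ref{eq:houdre}) is therefore no better than the trivial estimate
$|f(X)-f(EX)|\leq|X-EX|$. If $X$ has $d$ independent Poisson(1)
coordinates, then $M_2=d$ while $\sigma^2=1$.

Our main result identifies what should replace $M_2$. A prime will
denote an independent copy. For $t>0$ define
$$\omega_X(t)=\sup_{f}\Pr\{|f(X)-f(X')|>t\},\qquad
\ell_X(t)=\sup_{|\theta|\leq1}\Pr\{|\ip{\theta}{X-X'}|>t\},$$
where the first supremum is over all 1-Lipschitz $f:\RL^d\to\RL$.
Clearly $\ell_X\leq\omega_X$, and $f(X)$ deviates from its median by
more than $t$ with probability at most $2\omega_X(t)$. Let
$$V=\sum_{{\rm jumps}\ u}|u|^2,$$
the sum being over the jumps of the process up to time 1. This is an
almost surely finite, real, infinitely divisible random variable.

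\head{Theorem 1}{Concentration for Infinitely Divisible Vectors}
For any $d$, any $X\sim\ID(A,\nu)$ in $\RL^d$ and any $t>0$,
$$\omega_X(16t)\;\leq\;68\,\ell_X(t)+136\,\Pr\{|V-V'|>t^2\}.$$

Both terms concern real random variables, whose tails are classical.
The gain over (\ref{eq:houdre}) is that the size of $V$ is replaced by
its fluctuation: $EV=M_2$, whereas $V$ has standard deviation
$\sqrt{M_4}$. Neither term can be improved in general, and for
multivariate Poisson laws the inequality can be reversed (Theorem~4).
Below, $C$ and $c$ are positive absolute constants unless stated
otherwise.

\head{Corollary 2}{Polynomial Concentration}
Let $X\sim\ID(A,\nu)$. For $2\leq q\leq4$ and $t>0$,
\begin{equation}
\omega_X(t)\leq C e^{-ct^2/\sigma^2}+C M_q\,t^{-q},
\label{eq:FN}
\end{equation}
and every 1-Lipschitz $f$ satisfies
\begin{equation}
\Var f(X)\leq C\big(\sigma^2+\sqrt{M_4}\big).
\label{eq:var}
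\end{equation}
For each $q>4$, (\ref{eq:FN}) is false, even with constants depending on
$q$. It becomes true, with such constants, when $C e^{-ct^4/M_4}$ is
added to its right-hand side.

\medskip

For $d$ independent Poisson(1) coordinates, (\ref{eq:var}) gives the
order $\sqrt d$, which is correct. The square root has a simple source.
Conditioning on an event of moderate probability changes only about
$\sqrt k$ out of $k$ jumps. The average effect of the changes is a
translation, which is seen by a linear marginal. What remains is a
martingale, so it moves $X$ by about $k^{1/4}$ jump lengths.

The closest earlier results are those of Houdr\'e and his co-authors.
Stable vectors are treated in \cite{HM}\cite{marchal}, and Poisson
functionals, including ones with infinite variance, in \cite{BHP}.
Dimension-free bounds for $\ell^p$ norms and related functions of
vectors with independent coordinates are given in \cite{HMR}, which
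also asks whether generic Lipschitz functions need an extra assumption
such as convexity. Moment inequalities from the entropy method appear
in \cite{BBLM}\cite{APS}. Applied to an arbitrary Lipschitz function of
an arbitrary vector, these methods give $M_2$, or a truncated version of
it, as the variance parameter. The parameter $\sigma^2$ is familiar from
Talagrand's inequality for norms of sums \cite{tal96}. For product
measures, much is known about convex functions \cite{tal95}\cite{HT}
and about coordinates with isoperimetric properties
\cite{BCR}\cite{feng}. It is also known that Lipschitz functions on the
cube $\{-1,1\}^d$ can have variance of order $\sqrt d$
\cite[Problem~4.9]{vH}, and our lower bounds use the same lattice
effect. We know of no earlier bound of the form (\ref{eq:var}) for
non-convex functions of general infinitely divisible vectors, or of
general sums.

The proof uses Marton's sequential coupling \cite{marton}. The step we
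add is to split the resulting displacement of the {\em sum} into a
predictable part and a martingale. Further results are stated in
Section~2, Theorem~1 is proved in Section~3, and the remaining proofs
are in Section~4.

\section{Concentration Bounds}

Theorem~1 is a limiting case of the following inequality, in which
$\varepsilon_1,\varepsilon_2,\ldots$ are independent random signs,
independent of everything else.

\head{Theorem 3}{Sums of Independent Vectors}
Let $X_1,\ldots,X_n$ be arbitrary independent random vectors in $\RL^d$,
let $x_1,\ldots,x_n$ be any fixed points, and put
$S=\sum_iX_i$ and $W=\sum_i\varepsilon_i|X_i-x_i|^2$. Then for $t>0$,
$$\omega_S(16t)\leq68\,\big[\ell_S(t)+\Pr\{|W|>t^2\}\big].$$
The bounds of Corollary~2 hold for $S$, with
$\sigma^2=\sup_{|\theta|\leq1}\Var\ip{\theta}{S}$ and
$M_q=\sum_iE|X_i-EX_i|^q$.

\medskip

Recall that the multivariate Poisson laws are the laws $\ID(0,\nu)$
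with $\nu$ supported on $\{0,1\}^d$. Their coordinates are Poisson and
may be dependent.

\head{Theorem 4}{Optimality}
Let $X\sim\ID(0,\nu)$, where $\nu$ is supported either on $\{0,1\}^d$
or on a set of mutually orthogonal vectors. Then for $t>0$,
$$\omega_X(t)\geq\max\Big\{\ell_X(t),\ \tfrac14\Pr\{|V-V'|>2t^2\}\Big\}.$$

\rems
1. For these laws, Theorems~1 and~4 determine the whole concentration
function up to absolute constants. Orthogonal jumps can realize any
finitely supported measure of jump lengths, and splitting each atom
among many orthogonal directions makes $\sigma$ arbitrarily small. So
the second term of Theorem~1 is needed whatever the jump lengths are.
We do not claim that it is needed for each individual law. For instance,
independent exponential coordinates have dimension-free concentration
\cite{ledoux}, although $M_4$ is of order $d$.

2. If the $X_i$ are i.i.d.\ with identity covariance and
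$E|X_1-EX_1|^4=O(d^2)$, Theorem~3 gives
$\Var f(S/\sqrt n)=O(1+d/\sqrt n)$. The Efron--Stein inequality gives
$d$, and, when $|X_1|=O(\sqrt d)$, the Wasserstein central limit theorem
of \cite{zhai} gives $O(1+d^2(\log n)^2/n)$. By Theorem~4, our order is
attained when $X_1/\sqrt d$ has independent Poisson$(1/d)$ coordinates.
Thus Lipschitz functions are guaranteed to have bounded variance
exactly when $n$ is at least of order $d^2$.

\medskip

A Gaussian component removes from the second term all jumps that are
no larger than its own scale, however many there are.

\head{Theorem 5}{Dimension-free Concentration}
Let $X\sim\ID(A,\nu)$ with $A\geq s^2I$, $s>0$, and let $V_s$ be the sum
of $|u|^2$ over the jumps with $|u|>s$. Then for $t>0$,
$$\omega_X(56t)\leq200\,\big[\ell_X(t)+\Pr\{|V_s-V_s'|>t^2\}\big].$$
In particular, if all jumps have length at most $s$, then
$\ell_X(56t)\leq\omega_X(56t)\leq200\,\ell_X(t)$.

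\medskip

Next we give an explicit bound that requires no moments.

\head{Corollary 6}{Power-law Concentration}
Let $X\sim\ID(A,\nu)$, $t>0$, and
$\sigma_t^2=\sup_{|\theta|\leq1}\{\ip{A\theta}{\theta}
+\int_{|u|\leq t}\ip{\theta}{u}^2d\nu\}$. Then
$$\omega_X(t)\leq Ce^{-ct^2/\sigma_t^2}
+C\int\min\{1,|u|^4/t^4\}\,d\nu(u).$$
If $X$ is $\alpha$-stable, $0<\alpha<2$, and
$b^\alpha=\sup_{|\theta|\leq1}\big(-\log|Ee^{i\ip{\theta}{X}}|\big)$,
then
$$\omega_X(t)\leq Ce^{-c(t/b)^\alpha}+C\,\nu\{|u|>1\}\,t^{-\alpha},$$
with constants independent of both $\alpha$ and $d$.

\rems
3. Dimension-free inequalities for Gaussian convolutions of measures
with bounded {\em support} are proved in \cite{BGMZ}. The last assertion
of Theorem~5 needs only bounded {\em jumps}, and says that half-spaces
are extremal up to constants.

4. The passage from stable to Gaussian concentration is studied in
\cite{HM}\cite{marchal} in terms of the total mass of the spectral
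measure. In Corollary~6 the exponential term involves only the largest
marginal. For $d$ independent symmetric coordinates of unit scale and
$\alpha\geq1$, we have $b^\alpha=d^{1-\alpha/2}$, and $\nu\{|u|>1\}$ is
of order $(2-\alpha)d$. Letting $\alpha\uparrow2$ recovers the
dimension-free Gaussian inequality, up to constants.

\medskip

For bounded jumps we can give sharp constants. Write
$\varphi(x)=e^x-1-x$, and for a function $\Phi$ on $(0,\infty)$ let
$$\Phi^\sharp(p)=\inf_{\tau>0}\frac{p+\Phi(\tau)}{\tau}.$$
If $\Phi$ is a log-moment-generating function, this is the level at
which the Chernoff bound equals $e^{-p}$.

\head{Theorem 7}{Exponential Concentration}
Let $X\sim\ID(A,\nu)$ have jumps of length at most $R$, and put
$$\Lambda_X(\tau)=\sup_{|\theta|\leq1}\log Ee^{\tau\ip{\theta}{X-EX}},
\qquad
\Psi(\tau)=\log Ee^{\tau(V-EV)}=\int\varphi(\tau|u|^2)\,d\nu.$$
For every 1-Lipschitz $f$ and every $p>0$,
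$$\Pr\Big\{f(X)-Ef(X)>\Lambda_X^\sharp(p)+\sqrt{\Psi^\sharp(p)}\Big\}
\leq e^{-p}.$$
The level here is at most
$\sigma\sqrt{2p}+(2pM_4)^{1/4}+R\big(p/3+\sqrt{p/3}\big)$. Neither
$\Lambda_X^\sharp(p)$ nor $\sqrt{\Psi^\sharp(p)}$ can be multiplied by a
constant smaller than one.

\medskip

Finally we consider other norms. A Banach space $B$ has type $r\in[1,2]$
if, for some $K\geq1$ and all finite families $(u_j)$ in $B$,
$E\|\sum\varepsilon_ju_j\|\leq K(\sum\|u_j\|^r)^{1/r}$. Define $\sigma$
using linear functionals $\theta$ of norm at most one, and $M_q$ using
the norm of $B$.

\head{Theorem 8}{Other Norms}
Let $1<r\leq2$. Consider the property that, for some $C_B<\infty$,
\begin{equation}
E|f(X)-Ef(X)|\leq C_B\big(\sigma+M_{2r}^{1/2r}\big)
\label{eq:type}
\end{equation}
for all compound Poisson vectors $X$ in $B$ with finitely supported
$\nu$, and all 1-Lipschitz $f:B\to\RL$. If $B$ has type $r$, then
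(\ref{eq:type}) holds with $C_B=22K$. Conversely, if (\ref{eq:type})
holds, then $B$ has type $r'$ for every $r'\in[1,r)$.

\rems
5. For $r=1$, (\ref{eq:type}) holds in every space, by the classical
bound $\Var f(X)\leq M_2$. So that bound can be improved in the form
(\ref{eq:type}) if and only if $B$ has some type greater than one.

6. The variance bound extends to any probability measure $\mu$
satisfying a Poincar\'e inequality
$\Var_\mu g\leq\iint(g(y)-g(x))^2k(x,dy)\,d\mu(x)$ with a jump kernel
$k$. This covers general Poisson functionals. Let $F$ be an
$\RL^d$-valued function and $\Delta=F(y)-F(x)$. Then for 1-Lipschitz $f$,
$$\sqrt{\Var_\mu f(F)}\leq
\Big(\int\sup_{|\theta|\leq1}\int\ip{\theta}{\Delta}^2k(x,dy)\,d\mu\Big)^{1/2}
+\sqrt2\Big(\iint|\Delta|^4k(x,dy)\,d\mu\Big)^{1/4}.$$
To see this for bounded $f$, take the function $h$ of (\ref{eq:LL})
below. The increment of $h(F)$ is at most
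$|\ip{\nabla h(F(x))}{\Delta}|+|\Delta|^2/2t$ in absolute value, and
$|f-h|\leq t$. Apply the Poincar\'e inequality to $h(F)$ and optimize
over $t$. Unbounded $f$ is handled by truncation.

\section{Proof of Theorem 1}

We use the entropy inequality: if $\rho$ is a probability density with
respect to a probability measure $\mu$, and $h$ is bounded, then
\begin{equation}
\int h\,(\rho-1)\,d\mu\leq\int\rho\log\rho\,d\mu
+\log\int e^{h-\int h\,d\mu}\,d\mu.
\label{eq:ent}
\end{equation}
We also use L\'evy's inequalities \cite[Prop.~2.3]{LT}: for independent
symmetric real variables $Y_i$, the probability that some $Y_i$ exceeds
$a$ in absolute value is at most $2\Pr\{|\sum Y_i|>a\}$, and the same
bound holds for the probability that some partial sum does.

\medskip\noindent
{\bf Proposition 9.}
Let $X_1,\ldots,X_n$ be independent bounded vectors with sum $S$, let $f$
be 1-Lipschitz, and let $p>0$. Define $\Lambda_S$ as in Theorem~7.
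\begin{itemize}
\item[{\bf (i)}] If $\Psi(\tau)=\log Ee^{\tau W}$ with
$W=\sum\varepsilon_i|X_i|^2$, then
$$\Pr\Big\{f(S)-Ef(S)>\Lambda_S^\sharp(p)+2\sqrt{\Psi^\sharp(p)}\Big\}
\leq e^{-p}.$$
\item[{\bf (ii)}] If $X_i=\xi_iu_i$ with fixed $u_i\neq0$ and
$\xi_i\sim$ Bernoulli$(\eta_i)$, the same holds with
$\Psi(\tau)=\sum\eta_i\varphi(\tau|u_i|^2)$ and without the factor 2.
\end{itemize}

\pf{Proposition 9}
Let $\mu_i$ be the law of $X_i$. Suppose the event in question has
probability greater than $e^{-p}$, and let $Y=(Y_1,\ldots,Y_n)$ have the
law of $(X_1,\ldots,X_n)$ conditioned on it. Let $\rho_i$ be the density
with respect to $\mu_i$ of the law of $Y_i$ given $Y_1,\ldots,Y_{i-1}$,
and put $D_i=\int\rho_i\log\rho_i\,d\mu_i$. By the chain rule,
$E\sum D_i$ is the relative entropy of the conditioned law, which is
less than $p$.

We realize the $X_i$ on the same space by Marton's coupling. Given $Y$,
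independently for each $i$, put $X_i=Y_i$ with probability
$\min\{1,1/\rho_i(Y_i)\}$. Otherwise draw $X_i$ from the probability
measure proportional to $(1-\rho_i)_+\mu_i$. Let ${\cal F}_i$ be generated
by the pairs $(X_j,Y_j)$, $j\leq i$. Given ${\cal F}_{i-1}$, the law of
$Y_i$ is $\rho_i\mu_i$, and that of $X_i$ is
$\min\{\rho_i,1\}\mu_i+(1-\rho_i)_+\mu_i=\mu_i$. So the $X_i$ are indeed
independent with the right laws.

Put
$m_i=E[Y_i-X_i|{\cal F}_{i-1}]=\int x(\rho_i-1)\,d\mu_i$. The vectors
$Y_i-X_i-m_i$ are martingale differences, hence orthogonal. Since $f$ is
1-Lipschitz,
\begin{equation}
Ef\Big(\sum Y_i\Big)-Ef(S)\leq E\Big|\sum m_i\Big|
+\Big(\sum E|Y_i-X_i|^2\Big)^{1/2}.
\label{eq:split}
\end{equation}

For the first term, fix a realization of $Y$. By (\ref{eq:ent}), for all
$\tau>0$ and $|\theta|\leq1$,
$$\tau\ip{\theta}{m_i}\leq D_i
+\log Ee^{\tau\ip{\theta}{X_i-EX_i}}.$$
We sum over $i$, and only then take the supremum over $\theta$. This
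gives $\tau|\sum m_i|\leq\sum D_i+\Lambda_S(\tau)$ for every
realization, and so $E|\sum m_i|\leq\Lambda_S^\sharp(p)$.

For the second term, note that, given ${\cal F}_{i-1}$, the laws of $Y_i$
and $X_i$ restricted to the event of a replacement are
$(\rho_i-1)_+\mu_i$ and $(1-\rho_i)_+\mu_i$. With
$h(x)=|x|^2\,{\rm sign}(\rho_i(x)-1)$, it follows that
$$E\big[|Y_i-X_i|^2\,\big|\,{\cal F}_{i-1}\big]
\leq2\int|x|^2|\rho_i-1|\,d\mu_i=2\int h\,(\rho_i-1)\,d\mu_i.$$
By Jensen's inequality, symmetry, and the convexity of $\cosh$,
$$\int e^{\frac\tau2(h-\int h\,d\mu_i)}d\mu_i
\leq\iint\cosh\frac{\tau(h(x)-h(y))}{2}\,d\mu_i(x)\,d\mu_i(y)
\leq\int\cosh(\tau|x|^2)\,d\mu_i.$$
The product of the last integrals over $i$ is $Ee^{\tau W}$. Applying
(\ref{eq:ent}) to $\tau h/2$ and summing, we get
$\sum E|Y_i-X_i|^2\leq4\Psi^\sharp(p)$.

In case (ii), let $\beta_i$ be the conditional probability that
$Y_i=u_i$. The conditional mean of $|Y_i-X_i|^2$ is exactly
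$|u_i|^2|\beta_i-\eta_i|$. Since
$\log Ee^{a(\xi_i-\eta_i)}\leq\eta_i\varphi(|a|)$, (\ref{eq:ent}) gives
$$\tau|u_i|^2|\beta_i-\eta_i|\leq D_i+\eta_i\varphi(\tau|u_i|^2),$$
and so $\sum E|Y_i-X_i|^2\leq\Psi^\sharp(p)$.

In both cases the right-hand side of (\ref{eq:split}) is at most the
level that defines the conditioning event. The left-hand side is
strictly larger than that level, a contradiction.\qed

To remove the need for exponential moments, we use a form of
Hoffmann-J{\o}rgensen's stopping argument \cite[Ch.~6]{LT}. It shows that
a single tail probability controls the moment-generating function at the
matching scale.

\medskip\noindent
{\bf Lemma 10.}
Let $Y$ be a sum of independent symmetric real variables bounded by $2a$,
or the value at time 1 of a symmetric real L\'evy process with jumps
bounded by $2a$. If $\Pr\{|Y|>a\}\leq\eta$, where $0<\eta<1/4$, then with
$L=\log(1/4\eta)$ and $\tau=L/3a$,
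$$\log Ee^{\tau Y}\leq L/3+\log2.$$

\pf{Lemma 10}
Let $T_0=0$, and let $T_j$ be the first time at which the partial sum (or
the process) is at distance more than $a$ from its value at $T_{j-1}$.
Each of these increments has size at most $3a$. If $N$ of the times
$T_1,T_2,\ldots$ occur, then $|Y|\leq a+3aN$. L\'evy's inequality, applied
after a cyclic rearrangement of the increments, shows that from any fixed
starting time the probability of moving by more than $a$ is at most
$2\eta$. By independence of the increments, $\Pr\{N\geq j\}\leq(2\eta)^j$.
Hence
$Ee^{\tau Y}\leq e^{L/3}\sum_{j\geq0}(2\eta e^L)^j=2e^{L/3}$.\qed

\pf{Theorem 3}
Here we prove the tail inequality; the last assertion is proved along
with Corollary~2. By translation we may take $x_i=0$. It suffices to show
that $\omega_S(16t)\leq68\delta$ whenever $0<\delta<1/68$ and
$\ell_S(t)+\Pr\{|W|>t^2\}\leq\delta$.

By L\'evy's inequality, the event that $|X_i|\leq t$ for all $i$ has
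probability at least $1-2\delta$. Conditionally on it the $X_i$ are still
independent. Let $\bar S,\bar W$ denote $S,W$ under this conditioning.
Since $(1-2\delta)^2\geq1/2$,
$$\ell_{\bar S}(t)\leq2\delta,\qquad\Pr\{|\bar W|>t^2\}\leq2\delta.$$
Apply Lemma~10 with $\eta=2\delta$, first to
$\ip{\theta}{\bar S-\bar S'}$ with $a=t$, and then to $\bar W$ with
$a=t^2$. By Jensen's inequality, the first bound also holds for
$\ip{\theta}{\bar S-E\bar S}$. For $p=L-\log2=\log(1/16\delta)$ we have
$(p+L/3+\log2)/\tau=4a$, and therefore
$$\Lambda_{\bar S}^\sharp(p)\leq4t,\qquad\Psi^\sharp(p)\leq4t^2.$$
Proposition~9(i), applied to $f$ and $-f$, gives
$\Pr\{|f(\bar S)-m|>8t\}\leq32\delta$ for $m=Ef(\bar S)$. Removing the
conditioning, $\Pr\{|f(S)-m|>8t\}\leq34\delta$. The same holds for $S'$,
so $\omega_S(16t)\leq68\delta$.\qed

\pf{Theorem 1}
Suppose first that $A=0$ and $\nu=\sum_jc_j\delta_{u_j}$ has finite
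support. Take independent $\xi_{j,i}\sim$ Bernoulli$(c_j/N)$, and let
\begin{equation}
S_N=\sum_j\sum_{i=1}^N\xi_{j,i}\,u_j.
\label{eq:bern}
\end{equation}
As $N\to\infty$, $S_N$ converges in total variation to the sum of the
jumps of $X$. The corresponding variable $W_N$ converges in total
variation to $W=\sum_u\varepsilon_u|u|^2$, where each jump gets an
independent sign. So the inequality of Theorem~3 holds for $X$ and $W$.
Now $W+W'$ has the law of $V-V'$, since both are compound Poisson with the
same L\'evy measure. Thus $\Pr\{|W|>t^2\}\leq2\Pr\{|V-V'|>t^2\}$, which
proves the theorem in this case.

In general, define $X^{(k)}$ as follows. Discard the jumps with
$|u|\leq1/k$ or $|u|>k$, and round the others to a sufficiently fine grid.
Write $A=\sum_jv_jv_j^T$, and replace the Gaussian part by jumps
$\pm v_j/\sqrt k$, each of rate $k/2$. Then $X^{(k)}$ has a finitely
supported L\'evy measure, and after translation it converges weakly to $X$.
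Also $V^{(k)}-V^{(k)\prime}$ converges weakly to $V-V'$, because the jumps
$\pm v_j/\sqrt k$ contribute a variance of order $1/k$ to it.

Fix $t'>t$. The unit ball of $\RL^d$ is compact, so weak convergence gives
$$\limsup_k\ell_{X^{(k)}}(t')\leq\sup_{|\theta|\leq1}
\Pr\{|\ip{\theta}{X-X'}|\geq t'\}\leq\ell_X(t).$$
The term involving $V$ is treated in the same way. For each 1-Lipschitz
$f$,
$$\Pr\{|f(X)-f(X')|>16t'\}\leq\liminf_k\omega_{X^{(k)}}(16t').$$
Letting $t'\downarrow t$ completes the proof.\qed

\section{Concentration Proofs}

\pf{Theorem 4}
The bound $\omega_X\geq\ell_X$ is trivial. We may take $X$ to be the sum of
its jumps. In the first case let $v(x)=\sum_jx_j$ on $\IN^d$. In the second,
let $u_j$ be the orthogonal vectors, and put
$v(\sum k_ju_j)=\sum k_j|u_j|^2$ for integers $k_j$. In both cases $V=v(X)$.
Since $|k|\leq k^2$ for integers $k$, on the lattice in question we have
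$$|v(x)-v(y)|\leq|x-y|^2.$$
Let $m$ be a median of $V$. The functions $f_\pm=\sqrt{(v-m)_\pm}$ are then
1-Lipschitz on the lattice, and they extend to 1-Lipschitz functions on
$\RL^d$. Each $f_\pm(X)$ vanishes with probability at least $1/2$, so
$$\omega_X(t)\geq2\Pr\{f_\pm(X)>t\}\Pr\{f_\pm(X')=0\}
\geq\Pr\{\pm(V-m)>t^2\}.$$
Therefore
$\Pr\{|V-V'|>2t^2\}\leq2\Pr\{|V-m|>t^2\}\leq4\omega_X(t)$.\qed

\pf{Corollary 2}
The Fuk--Nagaev inequality \cite[Cor.~1.8]{nagaev} states that, for
independent centered real $Y_i$ and $q\geq2$,
$$\Pr\Big\{\Big|\sum Y_i\Big|>t\Big\}\leq
2\exp\Big\{-\frac{2e^{-q}(q+2)^{-2}\,t^2}{\sum EY_i^2}\Big\}
+\Big(1+\frac2q\Big)^q\,\frac{\sum E|Y_i|^q}{t^q}.$$
Up to constants it holds for symmetric infinitely divisible variables, with
$\sum E|Y_i|^q$ replaced by the $q$th absolute moment of the L\'evy measure:
treat the Gaussian part separately, and approximate the rest by sums.
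Applied to $\ip{\theta}{X-X'}$, it bounds $\ell_X(t)$ by the right-hand side
of (\ref{eq:FN}).

Next, separating the jumps longer than $t$ and using Chebyshev's inequality
for the others,
$$\Pr\{|V-V'|>t^2\}\leq2\int\min\{1,|u|^4/t^4\}\,d\nu.$$
For $q\leq4$ this is at most $2M_qt^{-q}$, and Theorem~1 gives
(\ref{eq:FN}). For $q>4$, apply instead the Fuk--Nagaev inequality of order
$q/2$ to $V-V'$, whose variance is $2M_4$. Integrating (\ref{eq:FN}) with
$q=4$ gives (\ref{eq:var}). The same argument, with $W$ in place of $V-V'$
and $x_i=EX_i$, proves the last assertion of Theorem~3.

Finally, let $X$ have $d$ independent Poisson(1) coordinates. Then
$\sigma=1$, $M_q=d$ and $V\sim$ Poisson$(d)$. By Theorem~4 and the central
limit theorem, $\omega_X(d^{1/4})$ stays bounded away from zero as
$d\to\infty$. If $q>4$, the right-hand side of (\ref{eq:FN}) at $t=d^{1/4}$
tends to zero.\qed

\pf{Corollary 6}
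Deleting the jumps longer than $t$ changes $X$ with probability at most
$\nu\{|u|>t\}$. Applying (\ref{eq:FN}) with $q=4$ to the truncated vector
gives the first bound.

In the stable case $A=0$ and $\nu\{|u|>t\}=\nu\{|u|>1\}t^{-\alpha}$. The
integral in the first bound equals $4/(4-\alpha)\leq2$ times this quantity.
Since $y^2\leq3(1-\cos y)$ for $|y|\leq1$,
$$\frac{\sigma_t^2}{t^2}\leq3\sup_{|\theta|\leq1}
\int\Big(1-\cos\frac{\ip{\theta}{u}}{t}\Big)d\nu=3(b/t)^\alpha,$$
and the second bound follows.\qed

\pf{Theorem 7}
If $A=0$ and $\nu$ has finite support, apply Proposition~9(ii) to the sums
(\ref{eq:bern}). They have the same function $\Psi$ as $X$, and
$\Lambda_{S_N}\leq\Lambda_X$. In general, use the vectors $X^{(k)}$ from the
proof of Theorem~1, translated to have mean $EX$. As the jumps are bounded,
their functions $\Lambda$ and $\Psi$ converge pointwise to those of $X$, so
the upper limit of the corresponding levels is at most the level for $X$.
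In both approximations the second moments stay bounded, so the means of $f$
converge. The inequality therefore passes to the limit.

The usual Bernstein estimates give
$\Lambda_X^\sharp(p)\leq\sigma\sqrt{2p}+Rp/3$ and
$\Psi^\sharp(p)\leq\sqrt{2pM_4}+R^2p/3$, and hence the explicit level.

A linear function of a Gaussian vector, with $p$ large, shows that the first
coefficient cannot be lowered. For the second, take $d$ independent
Poisson(1) coordinates, and $f=\sqrt{(v-d)_+}$ as in the proof of Theorem~4.
As $d\to\infty$, $d^{-1/4}f(X)$ converges in law, and its mean converges, to
the square root of the positive part of a standard normal variable. The
$(1-e^{-p})$-quantile of this limit is asymptotic to $(2p)^{1/4}$ as
$p\to\infty$. On the other hand, $d^{-1/4}\Lambda_X^\sharp(p)\to0$ and
$d^{-1/4}\sqrt{\Psi^\sharp(p)}\to(2p)^{1/4}$.\qed

The proof of Theorem~5 uses two known tools. The first is the Herbst-type
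bound behind (\ref{eq:houdre}); see \cite{wu}\cite{houdre}. If
$J\sim\ID(0,\nu)$ and $g$ is bounded and continuous, then
\begin{equation}
\log Ee^{g(J)-Eg(J)}\leq H:=\sup_x\int\varphi\big(g(x+u)-g(x)\big)\,d\nu(u).
\label{eq:herbst}
\end{equation}
We recall the proof. By approximation and translation, assume that $\nu$ is
finite and that $J$ is the sum of its jumps. Let $P_z$ be the associated
semigroup, $g_z=P_{1-z}g$ and $F(z)=P_z(e^{g_z})(0)$. Then
$$F'(z)=P_z\Big(e^{g_z}\int\varphi\big(g_z(\cdot+u)-g_z\big)\,d\nu(u)\Big)(0)
\leq HF(z)$$
by Jensen's inequality, and integrating over $[0,1]$ gives (\ref{eq:herbst}).

The second tool is Lasry--Lions regularization \cite{LL}. For a bounded
1-Lipschitz $f$ and $t>0$, the function
\begin{equation}
h(x)=\sup_y\inf_z\Big[f(z)+\frac{|z-y|^2}{4t}-\frac{|y-x|^2}{2t}\Big]
\label{eq:LL}
\end{equation}
is bounded and 1-Lipschitz, satisfies $|h-f|\leq t$, and has a
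$(1/t)$-Lipschitz gradient.

\pf{Theorem 5}
By scaling we may take $s=1$. Write $X=G+J+Y$ with independent terms, where
$G$ is standard Gaussian, $J\sim\ID(0,\nu_1)$ with $\nu_1$ the restriction of
$\nu$ to $\{|u|\leq1\}$, and $Y\sim\ID(A-I,\nu-\nu_1)$. By L\'evy's
inequality, each of $\ell_G(t),\ell_J(t),\ell_Y(t)$ is at most
$\eta:=2\ell_X(t)$. Replacing one summand at a time by its copy gives
$$\omega_X(56t)\leq\omega_{G+J}(40t)+\omega_Y(16t).$$
Theorem~1 applies to $Y$, so it remains to prove that
$\omega_{G+J}(40t)\leq32\eta$. We may assume $L:=\log(1/4\eta)\geq1$, since
otherwise $32\eta>1$.

As $\eta\geq\ell_G(t)\geq e^{-t^2/2}/\sqrt2$, we have $L\leq t^2/2$, and in
particular $t>1$. Put $\tau=L/3t$ and
$\sigma_J^2=\sup_{|\theta|\leq1}\int\ip{\theta}{u}^2d\nu_1$. Lemma~10, applied
to $\ip{\theta}{J-J'}$, gives
$2\int(\cosh(\tau\ip{\theta}{u})-1)\,d\nu_1\leq2L$. Both $\varphi(x)$ and $x^2$
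are at most $2(\cosh x-1)$, so for $|\theta|\leq1$,
\begin{equation}
\int\varphi(\tau\ip{\theta}{u})\,d\nu_1\leq2L,\qquad\tau^2\sigma_J^2\leq2L.
\label{eq:marg}
\end{equation}

By truncation it is enough to consider a bounded 1-Lipschitz $f$. Let $h$ be
given by (\ref{eq:LL}), and put
$$g(x)=Eh(x+G),\qquad\Delta(x,u)=g(x+u)-g(x)-\ip{\nabla g(x)}{u}.$$
Then $|\nabla g|\leq1$ and $|\Delta(x,u)|\leq|u|^2/2t$. Hence
$\tau|\Delta|\leq L/6t^2\leq1$ on the support of $\nu_1$. We claim that, for
every $x$,
\begin{equation}
\int\Delta(x,u)^2\,d\nu_1(u)\leq\sigma_J^2.
\label{eq:rem}
\end{equation}
By monotone convergence we may assume here that $\nu_1$ is finite. A Gaussian
change of variables gives $\Delta(x,u)=E[h(x+G)K_u]$, where
$$K_u=e^{\ip{u}{G}-|u|^2/2}-1-\ip{u}{G},\qquad EK_u=0,\qquad
EK_uK_v=\sum_{k\geq2}\frac{\ip{u}{v}^k}{k!}.$$
For any bounded real function $a$, Cauchy--Schwarz gives
$|\int a(u)\,u\,d\nu_1|^2\leq\sigma_J^2\int a^2d\nu_1$. We apply this to each
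coordinate of $a(u)u^{\otimes(k-1)}$ and use $|u|\leq1$, to obtain
$$E\Big(\int a(u)K_u\,d\nu_1\Big)^2
=\sum_{k\geq2}\frac1{k!}\Big|\int a(u)\,u^{\otimes k}d\nu_1\Big|^2
\leq\sigma_J^2\int a^2d\nu_1.$$
The Gaussian Poincar\'e inequality gives $\Var\,h(x+G)\leq1$. So
$\int a\Delta\,d\nu_1\leq\sigma_J(\int a^2d\nu_1)^{1/2}$, and the choice
$a=\Delta(x,\cdot)$ proves (\ref{eq:rem}).

The function $\varphi$ is convex, and $\varphi(y)\leq y^2$ for $|y|\leq1$.
With (\ref{eq:marg}) and (\ref{eq:rem}), this gives
$$\int\varphi\Big(\pm\frac\tau2\big[g(x+u)-g(x)\big]\Big)d\nu_1
\leq\frac12\int\varphi\big(\pm\tau\ip{\nabla g(x)}{u}\big)d\nu_1
+\frac{\tau^2}2\int\Delta^2d\nu_1\leq2L.$$
Let $m=Eg(J)$. By (\ref{eq:herbst}) and Markov's inequality,
$$\Pr\{|g(J)-m|>18t\}\leq2e^{2L-9\tau t}=2e^{-L}.$$
Gaussian concentration, applied conditionally on $J$, gives
$\Pr\{|h(G+J)-g(J)|>t\}\leq2e^{-t^2/2}\leq2e^{-L}$. Since $|f-h|\leq t$,
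$$\Pr\{|f(G+J)-m|>20t\}\leq4e^{-L}=16\eta.$$
Thus $\omega_{G+J}(40t)\leq32\eta$, as required.\qed

\pf{Theorem 8}
Suppose that $B$ has type $r$, and write $\kappa=M_{2r}^{1/2r}$. By the
approximation (\ref{eq:bern}), it suffices to treat $S=\sum\xi_ju_j$ with
independent $\xi_j\sim$ Bernoulli$(\eta_j)$, $0<\eta_j\leq1/2$, where now
$\sigma^2=\sup_\theta\sum\eta_j\theta(u_j)^2$ and
$M_{2r}=\sum\eta_j\|u_j\|^{2r}$.

One of the events $\{f(S)>Ef(S)\}$ and $\{f(S)\leq Ef(S)\}$ has probability at
least $1/2$. Let $\zeta$ have the law of $\xi$ conditioned on that event, and
couple $\zeta$ with $\xi$ as in Proposition~9. Then
\begin{equation}
E|f(S)-Ef(S)|\leq2E\Big\|\sum(\zeta_j-\xi_j)u_j\Big\|.
\label{eq:L1}
\end{equation}
Let $\beta_j=\Pr\{\zeta_j=1|\zeta_1,\ldots,\zeta_{j-1}\}$ and
$\delta_j=(\beta_j-\eta_j)^2/\max\{\beta_j,\eta_j\}$. The relative entropy of
Bernoulli$(\beta_j)$ with respect to Bernoulli$(\eta_j)$ is at least
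$\delta_j/2$, so $E\sum\delta_j\leq2\log2\leq2$.

This time we condition on all of $\zeta$. The variables $\zeta_j-\xi_j$ are
then independent, with means $w_j-v_j$, where
$$w_j=\zeta_j\Big(1-\frac{\eta_j}{\beta_j}\Big)_+,\qquad
v_j=(1-\zeta_j)\frac{(\eta_j-\beta_j)_+}{1-\beta_j}\leq2(\eta_j-\beta_j)_+.$$
We bound the centered sum and the two sums of means in turn.

First, $E|\zeta_j-\xi_j|=E|\beta_j-\eta_j|$ and $E\beta_j\leq2\eta_j$. By
Cauchy--Schwarz,
$$\sum E|\beta_j-\eta_j|\,\|u_j\|^r\leq
\Big(E\sum\delta_j\Big)^{1/2}\Big(\sum E(\beta_j+\eta_j)\|u_j\|^{2r}\Big)^{1/2}
\leq\sqrt6\,\kappa^r.$$
Symmetrization and the type inequality therefore bound the expected norm of
the centered sum by $2K(\sqrt6\,\kappa^r)^{1/r}\leq5K\kappa$.

Second, $\|\sum v_ju_j\|\leq\sigma(\sum v_j^2/\eta_j)^{1/2}
\leq2\sigma(\sum\delta_j)^{1/2}$, which has mean at most $3\sigma$.

Third, put $U(\zeta)=\sup_\theta\sum\zeta_j\theta(u_j)^2$. We have
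$Ew_j^2\leq E\delta_j$ and $EU(\zeta)\leq2EU(\xi)$, so
$$E\Big\|\sum w_ju_j\Big\|\leq
E\Big[\Big(\sum w_j^2\Big)^{1/2}U(\zeta)^{1/2}\Big]\leq2\sqrt{EU(\xi)}.$$
The contraction principle \cite[Thm.~4.12]{LT} says that applying contractions
that vanish at zero to the coordinates of a bounded set at most doubles the
expected absolute supremum of its Rademacher process. Together with
symmetrization, it gives
$$EU(\xi)\leq\sigma^2+2E\sup_\theta\Big|\sum\varepsilon_j\xi_j\theta(u_j)^2\Big|
\leq\sigma^2+8E\Big\|\sum\varepsilon_j\xi_j\|u_j\|u_j\Big\|
\leq\sigma^2+8K\kappa^2.$$
Adding the three bounds, (\ref{eq:L1}) is at most $10\sigma+22K\kappa$.

Conversely, suppose that $B$ fails to have type $r'$ for some $r'\in[1,r)$,
and fix $q\in(r',r)$. By the Maurey--Pisier theorem \cite{MP}, for each $d$
there are $u_1,\ldots,u_d\in B$ such that
$\|a\|_q\leq\|\sum a_ju_j\|\leq2\|a\|_q$ for all $a\in\RL^d$. Let
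$\nu=(k/d)\sum\delta_{u_j}$. Then $\kappa\leq2k^{1/2r}$, and
$\sigma^2\leq4kd^{2/q-2}$, which tends to zero as $d\to\infty$.

For integer vectors, $\|a\|_1\leq\|a\|_q^q$. Hence
$$f\Big(\sum a_ju_j\Big)=\Big(\sum a_j-k\Big)_+^{1/q}$$
is 1-Lipschitz on the lattice generated by the $u_j$, and it extends to $B$.
The total number of jumps is Poisson$(k)$, so $E|f(X)-Ef(X)|$ does not depend
on $d$, and it is of order $k^{1/2q}$ for large $k$. Letting $d\to\infty$ and
then $k\to\infty$ contradicts (\ref{eq:type}), because $q<r$.\qed

\end{document}
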